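\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cld}{\overline{\Omega}_d}
\newcommand{\clr}{\overline{\Omega}_\rho}
\newcommand{\bd}{\partial\Omega_d}
\newcommand{\br}{\partial_\rho\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}

\begin{document}

\title[Boundary dimension from non-tangential limits]
{Dimension of the boundary from non-tangential limits of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

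\begin{abstract}
Kl\'en and Suomala computed the Hausdorff and packing dimensions of the
boundary of a John domain $\Omega$, in the metric induced by a density
$\rho\ge c>0$, from the unrestricted boundary limits of
$\log\rho/\log\dist(\cdot,\partial\Omega)$. We extend their formulas to a
class of domains that contains all H\"older domains. For simply connected
John domains in the plane, we prove the Hausdorff formula assuming only that
the limit exists in one cone at each boundary point. No lower bound on
$\rho$, Harnack inequality or Gehring--Hayman condition is needed. This
statement fails for the packing dimension, in higher dimensions, and for
general planar John domains. We also answer the two questions posed by
Kl\'en and Suomala.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain, and put
$\delta(y)=\dist(y,\partial\Omega)$. A continuous function
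$\rho\colon\Omega\to(0,\infty)$ gives each curve $\gamma$ in $\Omega$ the
length
\[\ell_\rho(\gamma)=\int_\gamma\rho(z)\,|dz|,\]
and thereby defines a length metric $d_\rho$. We write $\clr$ for the
completion of $(\Omega,d_\rho)$ and $\br=\clr\setminus\Omega$. The choice
$\rho\equiv1$ gives the internal metric $d$, with completion $\cld$ and
boundary $\bd$. As in \cite{KS}, we call $\rho$ a \emph{density} if the
identity of $\Omega$ extends to a continuous injection $\clr\to\cld$. We
then regard $\br$ as a subset of $\bd$. The problem is to find its
Hausdorff dimension $\dim_\rho(\br)$ and its packing dimension
$\Dim_\rho(\br)$ with respect to $d_\rho$.

When $\rho=|f'|$ for a conformal map $f$, this belongs to the classical
theory of boundary distortion \cite{Mak,P}. Bonk, Koskela and Rohde
\cite{BKR} extended much of that theory to conformal densities on the unit
ball, which satisfy a Harnack inequality and a volume growth condition; see
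also \cite{BK,NT}. A basic tool there is the Gehring--Hayman theorem, by
which hyperbolic geodesics are shortest curves for $d_\rho$ up to a
constant. Explicit weights on manifolds with corners have recently been
treated in \cite{Z}.

The model for general densities is $\rho=\delta^\beta$ on a ball, with
$-1<\beta<0$, which divides the dimension of every boundary set by
$1+\beta$. Kl\'en and Suomala \cite[Theorem 1.1]{KS} allowed the exponent
to vary. They proved that if $\Omega$ is a John domain, $\rho\ge c>0$, and
the unrestricted limit
\begin{equation}\label{eq:i}
i(x)=\lim_{\Omega\ni y\to x}\frac{\log\rho(y)}{\log\delta(y)}>-1
\end{equation}
exists at every $x\in\bd$, then
\begin{equation}\label{eq:KS}
\dim_\rho(\br)=\sup_{\beta>-1}
\frac{\dim_d\{x\in\bd: i(x)\le\beta\}}{1+\beta},
\end{equation}
and likewise for the packing dimension. We know of no later improvement of
this theorem. As its authors point out, unrestricted limits are a serious
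restriction. They force $i$ to be continuous, for instance. In
\cite[Section 5]{KS} they are replaced by non-tangential limits, but at the
price of assuming both the Harnack inequality and a Gehring--Hayman
estimate.

We weaken the assumptions on the domain, on the density and on the limit.
Let $\gamma\colon(0,L]\to\Omega$ be a curve, parametrised by arc length,
which starts at $x\in\bd$, and let $0<\theta\le1/2$. The set
\begin{equation}\label{eq:Gamma}
\Gamma(\gamma,\theta)=\bigcup_{z\in\gamma}\{y:|y-z|<\theta\delta(z)\}
\end{equation}
is a \emph{cone} with vertex $x$ and axis $\gamma$ if
$\delta(\gamma(t))\ge\alpha t$ for some $\alpha>0$ and all $t$. It is a
\emph{weak cone} if merely $\int_\gamma\delta^{a-1}\,|dz|<\infty$ for every
$a>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\rho$ be a density on a domain $\Omega\subsetneq\R^n$. Suppose that
every $x\in\bd$ is the vertex of a weak cone $\Gamma_x$ in which the limit
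\[k(x)=\lim_{\Gamma_x\ni y\to x}\frac{\log\rho(y)}{\log\delta(y)}
\in(-1,\infty)\]
exists. Then $\br=\bd$ as sets, and
\begin{align}
\dim_\rho(\br)&\le\sup_{\beta>-1}
\frac{\dim_d\{x\in\bd:k(x)\le\beta\}}{1+\beta},\label{eq:H}\\
\Dim_\rho(\br)&\le\sup_{\beta>-1}
\frac{\Dim_d\{x\in\bd:k(x)\le\beta\}}{1+\beta}.\label{eq:P}
\end{align}
Moreover:
\begin{enumerate}
\item Equality holds in both \eqref{eq:H} and \eqref{eq:P} if
$\rho(y)\ge d(x,y)^{k(x)+o(1)}$ as $y\to x$, for every $x\in\bd$. This
condition is automatic if $\rho\ge c>0$ and the limits \eqref{eq:i} exist.
\item If $\Omega\subset\R^2$ is a simply connected John domain and the sets
$\Gamma_x$ are cones, then equality holds in \eqref{eq:H} with no further
assumption on $\rho$.
\end{enumerate}
\end{thm}

The cones may be arbitrarily thin, and may depend on $x$ in any way. In
part (2) there is no bound on $\rho$ outside the cones, and tangential
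curves can be far shorter than non-tangential ones. So the proof cannot
compare $d_\rho$ with a power of $d$, as is done in \cite{KS}. We use
instead that a curve between two boundary points of a planar domain must
cross the cones of all the points in between. This bounds its $\rho$-length
from below by a Hausdorff content. For Harnack densities on the disc, the
same argument gives a formula in which no limit is required to exist
(Theorem \ref{thm:nolimit}).

Part (1) contains the theorem of Kl\'en and Suomala. To describe the
domains to which it extends that theorem, let $q_a$ be the metric $d_\rho$
for $\rho=\delta^{a-1}$. Thus $q_0$ is the quasihyperbolic metric, and the
$q_a$ with $0<a<1$ are the subhyperbolic metrics used in \cite{GM,BuK}.

\begin{thm}\label{thm:domains}
For a bounded domain $\Omega\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ has finite $q_a$-diameter for every $0<a<1$.
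\item The space $\cld$ is compact, and for every continuous $\rho\ge c>0$
satisfying \eqref{eq:i} on $\bd$, the identity extends to a homeomorphism
$\clr\to\cld$, and \eqref{eq:KS} and its packing analogue hold.
\end{enumerate}
Both hold if there is $x_0\in\Omega$ such that
$q_0(x_0,y)\le C_\varepsilon\delta(y)^{-\varepsilon}$ for all $y\in\Omega$
and $\varepsilon>0$.
\end{thm}

The last condition is satisfied by the H\"older domains, in which
$q_0(x_0,y)\le C_1\log(1/\delta(y))+C_2$. These include the John domains
and many others that arise in conformal dynamics and probability; see
\cite{GS} and the introduction of \cite{Kin}. The necessity of (1) comes
from the topological part of (2), and we do not claim that \eqref{eq:KS}
alone implies (1). Some condition on the domain is needed for the upper
bounds, by \cite[Example 4.7]{KS}.

Section \ref{sec:general} treats general domains, and Section
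\ref{sec:plane} the plane. In both we prove more general estimates, for
subsets of the boundary and in terms of upper and lower limits. In Section
\ref{sec:conf} we answer \cite[Question 6.7]{KS}, on conformal densities,
in the negative and prove a substitute. Section \ref{sec:ex} shows that
Theorem \ref{thm:main}(2) fails for the packing dimension, for $n\ge3$, and
for general planar John domains. It also contains a positive answer to
\cite[Question 6.5]{KS}.

\section{Notation}

The subscripts $e$, $d$ and $\rho$ on balls, diameters, measures and
dimensions refer to the Euclidean metric, to $d$ and to $d_\rho$. The
identity of $\Omega$ extends to a $1$-Lipschitz map
$\pi\colon\cld\to\R^n$. We write $\Ha^s_\infty$ for Euclidean Hausdorff
content. The constants $c$ and $C$ may change from line to line.

Packing measures are defined with radii, as in \cite{KS}. In a separable
metric space, $\Dim E$ is then the infimum of those $s$ for which $E$ is a
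countable union of totally bounded sets of upper box dimension at most $s$;
the proof in \cite[Chapter 5]{M} applies. We use the $5r$-covering theorem
in the following form. A family of Euclidean balls with bounded radii has a
countable disjoint subfamily such that every ball of the family meets a
selected ball of at least half its radius.

Unless stated otherwise, curves are rectifiable and parametrised by arc
length. A curve $\gamma\colon(0,L]\to\Omega$ \emph{starts at} $x\in\cld$ if
$d(\gamma(t),x)\to0$ as $t\downarrow0$. If $\rho$ is a density and
$\ell_\rho(\gamma)<\infty$, then $\gamma(t)$ also converges in $\clr$, and
the limit must be $x$. Hence
\begin{equation}\label{eq:access}
x\in\clr\quad\text{and}\quad
d_\rho(x,\gamma(t))\le\ell_\rho(\gamma|_{(0,t]}).
\end{equation}
The domain $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and
$\alpha>0$ such that every $x\in\Omega$ is the start of a curve $\gamma$
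ending at $x_0$ with $\delta(\gamma(t))\ge\alpha t$. These curves have
length at most $\delta(x_0)/\alpha$. So a John domain is bounded and
satisfies condition (1) of Theorem \ref{thm:domains}.

When a weak cone $\Gamma_x$ with vertex $x\in\bd$ has been chosen, we
denote its axis by $\gamma_x$ and set
\[k^-(x)=\liminf_{\Gamma_x\ni y\to x}\frac{\log\rho(y)}{\log\delta(y)},
\qquad
k^+(x)=\limsup_{\Gamma_x\ni y\to x}\frac{\log\rho(y)}{\log\delta(y)}.\]
Here and below, $y\to x$ refers to the metric $d$. The ball in
\eqref{eq:Gamma} centred at $\gamma_x(t)$ lies in $B_d(x,2t)$, and the
balls with $t\ge t_0>0$ lie in a compact subset of $\Omega$. Therefore
\begin{equation}\label{eq:bounds}
\begin{aligned}
k^-(x)>p-1&\implies \rho\le C_x\delta^{p-1}\text{ on }\Gamma_x,\\
k^+(x)<p-1&\implies \rho\ge c_x\delta^{p-1}\text{ on }\Gamma_x.
\end{aligned}
\end{equation}
We also need an exponent normalised by the distance to the point $x$
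itself:
\[j(x)=\limsup_{\Omega\ni y\to x}\frac{\log\rho(y)}{\log d(x,y)}.\]
The condition in Theorem \ref{thm:main}(1) means that $j(x)\le k(x)$.

\section{Preliminary lemmas}

The first lemma replaces the covering lemma for John domains in
\cite[Lemma 3.3]{KS}. It also rests on a volume count, but we stop each
curve at a prescribed distance from the boundary, and we let the number of
covering sets grow slowly as the scale decreases.

\begin{lemma}\label{lem:cover}
Let $\rho\colon\Omega\to(0,\infty)$ be continuous, $0<a<\min\{1,p\}$ and
$M\ge2$. Suppose that either
\begin{enumerate}
\item[(i)] $\rho$ is a density and $F\subset\bd$, or
\item[(ii)] $p\le1$ and $F\subset\Omega$.
\end{enumerate}
Assume that every $x\in F$ is the start of a curve $\gamma_x$ with
\begin{equation}\label{eq:good}
\sup_{\gamma_x}\delta\ge\frac1M,\qquad
\int_{\gamma_x}\delta^{a-1}\,|dz|\le M,\qquad
\rho\le M\delta^{p-1}\text{ on }\Gamma(\gamma_x,1/M).
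\end{equation}
Put $u=na/(1-a)$ and $v=(p-a)/(1-a)$. Then $F\subset\clr$. If $0<r<1/M$,
every $A\subset F$ with $\diam_e\pi(A)\le r$ can be covered by at most
$Cr^{-u}$ sets of $\rho$-diameter at most $Cr^v$, where $C=C(n,p,a,M)$.
\end{lemma}

\begin{proof}
Let $t=r^{1/(1-a)}$, so that $t<r<1/M$. For $x\in F$, let $x'$ be the first
point of $\gamma_x$ with $\delta(x')\ge t$. We take $x'=x$ if $x\in\Omega$
and $\delta(x)\ge t$. On the part $\sigma$ of $\gamma_x$ before $x'$ we
have $\delta\le t$, and so
\[\ell(\sigma)\le t^{1-a}\int_\sigma\delta^{a-1}\,|dz|\le Mr,\qquad
\ell_\rho(\sigma)\le Mt^{p-a}\int_\sigma\delta^{a-1}\,|dz|\le M^2r^v.\]
Using \eqref{eq:access} in case (i), we get $x\in\clr$ and
$d_\rho(x,x')\le M^2r^v$.

The points $x'$ with $x\in A$ lie in a closed Euclidean ball of radius
$(M+1)r$. Divide this ball into at most $C(r/t)^n=Cr^{-u}$ pieces of
diameter less than $t/M$. If $x'$ and $y'$ lie in the same piece, then the
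segment $[x',y']$ is contained in $B_e(x',\delta(x')/M)$. On this segment
$\rho\le M\delta^{p-1}$ and $\delta\ge t/2$. In case (i) we also have
$\delta\le3t/2$ there, since $\delta(x')=t$. In both cases,
$d_\rho(x',y')\le Ct^p\le Cr^v$, and hence $d_\rho(x,y)\le Cr^v$.
\end{proof}

Next we apply this to the domains of Theorem \ref{thm:domains}.

\begin{lemma}\label{lem:domains}
Suppose that $\Omega$ is bounded and has finite $q_a$-diameter for all
$0<a<1$. Then:
\begin{enumerate}
\item $\cld$ is compact.
\item If $\rho$ is continuous and $0<c\le\rho\le C\delta^{p-1}$ for some
$0<p<1$, then the identity extends to a homeomorphism $\clr\to\cld$.
\item Every $x\in\bd$ is the vertex of a weak cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<p<1$, and choose $a$ so small that $v-u\ge p/2$ in Lemma
\ref{lem:cover}. Joining all points to a fixed $x_0\in\Omega$, we see that
case (ii) of that lemma applies to $\rho=\delta^{p-1}$ and $F=\Omega$ when
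$M$ is large. Hence $\Omega$ is totally bounded for $q_p$. Since
$d\le Cq_p$, this proves (1).

If a connected set is covered by finitely many sets, its diameter is at
most the sum of their diameters. So a curve of length at most $r<1/M$ has
$q_p$-diameter at most $Cr^{v-u}$. Thus
\begin{equation}\label{eq:holder}
q_p(y,z)\le Cd(y,z)^{p/2}\quad\text{if }y,z\in\Omega\text{ and }
d(y,z)<1/M,
\end{equation}
where $C$ and $M$ depend on $p$. In (2) we have $cd\le d_\rho\le Cq_p$. The
identity between $(\Omega,d)$ and $(\Omega,d_\rho)$ is therefore uniformly
continuous in both directions, and (2) follows.

Let $x\in\bd$. By \eqref{eq:holder}, there are $r_m\downarrow0$, $m\ge2$,
such that $\Omega\cap B_d(x,r_m)$ has $q_{1/m}$-diameter less than
$2^{-m}$. Pick $x_m$ in this set, and join $x_m$ to $x_{m+1}$ by a curve
$\sigma_m$ with $\int_{\sigma_m}\delta^{1/m-1}\,|dz|<2^{-m}$. With
$D=\max\{1,\diam_e\Omega\}$, we get
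$\int_{\sigma_m}\delta^{a-1}\,|dz|\le D^a2^{-m}$ whenever $a\ge1/m$. Hence
the concatenation of the $\sigma_m$ has finite length and tends to $x$.
Traversed from $x$, it is the axis of a weak cone.
\end{proof}

The last lemma is well known. We recall the argument.

\begin{lemma}\label{lem:disc}
If $\Omega\subset\R^2$ is a simply connected John domain, there is a
homeomorphism $h\colon\overline{\B^2}\to\cld$ with $h(S^1)=\bd$.
\end{lemma}

\begin{proof}
A Riemann map $f\colon\B^2\to\Omega$ satisfies
$|f'(z)|\le C(1-|z|)^{\eta-1}$ for some $0<\eta\le1$; see
\cite[Section 5.2]{P}. Integration along radii and circles gives
$d(f(z),f(z'))\le C|z-z'|^\eta$. So $f$ extends to a continuous map
$h\colon\overline{\B^2}\to\cld$. It is onto, since its image is compact and
dense, and $h(S^1)=\bd$ since $f$ is proper. Suppose that two points of
$S^1$ had the same image. Pulling back short curves in $\Omega$, we would
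get a sequence of curves in $\B^2$, with diameters bounded from below, on
which $f$ tends uniformly to a constant. By Koebe's lemma, this is
impossible for a nonconstant bounded analytic function.
\end{proof}

\section{Estimates on general domains}\label{sec:general}

An upper bound for the dimension needs information on $\rho$ in only one
weak cone at each point. A lower bound in terms of $j$ needs no assumption
on the domain at all.

\begin{thm}\label{thm:general}
Let $\rho$ be a density on a domain $\Omega\subsetneq\R^n$, and let
$E\subset\bd$.
\begin{enumerate}
\item Suppose that every $x\in E$ is the vertex of a weak cone with
$k^-(x)>-1$. Then $E$ is contained in a countable union of compact subsets
of $(\br,d_\rho)$, and
\begin{equation}\label{eq:upper}
\dim_\rho E\le\sup_{\beta>-1}
\frac{\dim_e\pi(\{x\in E:k^-(x)\le\beta\})}{1+\beta}.
\end{equation}
\item If $E\subset\br$, then
\begin{equation}\label{eq:lower}
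\dim_\rho E\ge\sup_{\beta>-1}
\frac{\dim_d\{x\in E:j(x)\le\beta\}}{1+\beta}.
\end{equation}
\end{enumerate}
Both estimates also hold with $\Dim$ in place of $\dim$.
\end{thm}

\begin{proof}
(1) Let $p>0$, let $E'\subset\{x\in E:k^-(x)>p-1\}$, and fix
$0<a<\min\{1,p\}$. For integers $M\ge2$, let $F_M$ be the set of $x\in E'$
that satisfy \eqref{eq:good}. By \eqref{eq:bounds}, these sets cover $E'$.
Lemma \ref{lem:cover} shows that $F_M\subset\br$, and that
$F_M\cap\pi^{-1}(A)$ is totally bounded for $d_\rho$ whenever
$A\subset\R^n$ is bounded. Since $\br$ is complete, the first claim follows
by taking $p=1,\frac12,\frac13,\dots$

Let $s>\dim_e\pi(E')$. Cover $\pi(E')$ by sets of diameter at most $r_i$,
where $0<r_i<1/M$ and $\sum_ir_i^s<\varepsilon$. Lemma \ref{lem:cover}
gives a cover of $F_M$ by sets $U_l$ with
\[\sum_l(\diam_\rho U_l)^{(s+u)/v}\le C\sum_ir_i^{-u}r_i^{s+u}
<C\varepsilon.\]
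Thus $\dim_\rho F_M\le(s+u)/v$. Similarly, if $A\subset\R^n$ has upper box
dimension less than $s$, then for all small $r$ the set
$F_M\cap\pi^{-1}(A)$ is covered by $Cr^{-s-u}$ sets of $\rho$-diameter at
most $Cr^v$. Hence $\Dim_\rho F_M\le(s+u)/v$ if $s>\Dim_e\pi(E')$. We take
the union over $M$, and then let $a\downarrow0$, so that $u\to0$ and
$v\to p$. This gives
\begin{equation}\label{eq:onelevel}
p\dim_\rho E'\le\dim_e\pi(E'),\qquad p\Dim_\rho E'\le\Dim_e\pi(E').
\end{equation}

We finish by subdividing the range of the exponent, as in
\cite[Theorem 4.2]{KS}. Let $S$ be the supremum in \eqref{eq:upper}, and
let $\lambda>1$. By \eqref{eq:onelevel}, the sets
\[E_m=\{x\in E:\lambda^m<1+k^-(x)\le\lambda^{m+1}\},\qquad m\in\Z,\]
satisfy $\dim_\rho E_m\le\lambda^{-m}\dim_e\pi(E_m)\le\lambda S$. The set
where $k^-=\infty$ has dimension at most $n/p$ for every $p$. Letting
$\lambda\downarrow1$ proves \eqref{eq:upper}. The same argument applies to
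$\Dim$.

(2) Let $p>1+\beta>0$. The set $\{x\in E:j(x)\le\beta\}$ is covered by the
sets
\[G_m=\{x\in E:\rho(y)\ge d(x,y)^{p-1}\text{ for all }
y\in\Omega\cap B_d(x,1/m)\},\qquad m\in\N.\]
Fix $x\in G_m$ and put $\Phi(y)=p^{-1}\min\{d(x,y),1/m\}^p$. Along a
compact curve in $\Omega$, the function $\Phi$ is Lipschitz, and its
derivative is at most $\rho$ in absolute value almost everywhere. So $\Phi$
is $1$-Lipschitz for $d_\rho$ on $\Omega$, and by continuity on $\clr$. As
$\Phi(x)=0$, we obtain
\[d(x,y)\le\bigl(p\,d_\rho(x,y)\bigr)^{1/p}\quad\text{if }x,y\in G_m
\text{ and }d_\rho(x,y)<m^{-p}/p.\]
This H\"older estimate gives $\dim_dG_m\le p\dim_\rho E$ and
$\Dim_dG_m\le p\Dim_\rho E$. Take the union over $m$, and let
$p\downarrow1+\beta$.
\end{proof}

The map $\pi$ does not increase dimensions. So the case $\rho\equiv1$ of
\eqref{eq:upper} shows that
\begin{equation}\label{eq:same}
\dim_dE=\dim_e\pi(E)
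\end{equation}
for every set $E$ of vertices of weak cones. For John domains this is in
\cite[Remark 3.4]{KS}.

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part (2)]
Theorem \ref{thm:general}(1) with $E=\bd$ gives $\br=\bd$, \eqref{eq:H} and
\eqref{eq:P}. If $j\le k$, then Theorem \ref{thm:general}(2) gives the
reverse inequalities.

Suppose that $\rho\ge c>0$ and that $i(x)$ exists. Then $k(x)=i(x)\le0$ and
$j(x)\le0$. If $i(x)<s<0$, then $\rho(y)\ge\delta(y)^s\ge d(x,y)^s$ for $y$
near $x$, so that $j(x)\le s$. Hence $j(x)\le k(x)$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
Assume (1), and let $\rho$ be as in (2). By Lemma \ref{lem:domains}, $\cld$
is compact. Each $x\in\bd$ has a neighbourhood in which
$\rho\le\delta^{p_x-1}$ for some $0<p_x<1$. By compactness,
$\rho\le C\delta^{p-1}$ on $\Omega$ for some $0<p<1$. Lemma
\ref{lem:domains} now provides the homeomorphism and the weak cones, and
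Theorem \ref{thm:main}(1) gives the two formulas. Conversely, (2) applied
to $\rho=\delta^{a-1}$ shows that the $q_a$-completion of $\Omega$ is
compact, and hence bounded.

For the last claim, join $x_0$ to $y$ by a quasihyperbolic geodesic
$\gamma$, which exists by \cite{GO}. Parametrise it by the $q_0$-distance
$\tau$ from $x_0$. The assumption with $\varepsilon=a/2$ gives
$\delta(\gamma(\tau))^a\le C\min\{1,\tau^{-2}\}$. Therefore
\[q_a(x_0,y)\le\int_\gamma\delta^{a-1}\,|dz|
=\int\delta(\gamma(\tau))^a\,d\tau\le2C.\qedhere\]
\end{proof}

\begin{rems}
\textit{a)} The unrestricted lower limit of $\log\rho/\log\delta$ is at
most $k^-$. So Theorem \ref{thm:general}(1) contains the upper bounds of
\cite[Theorem 4.2]{KS}.

\textit{b)} Theorem \ref{thm:main}(1) allows discontinuous exponents. If
$K\subset S^{n-1}$ is compact and nonempty, $-1<\beta<0$ and
$\rho=\dist(\cdot,K)^\beta$ on $\B^n$, then radial cones give $j=k=\beta$
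on $K$ and $j=k=0$ elsewhere.
\end{rems}

\section{Planar John domains}\label{sec:plane}

In this section $\Omega\subset\R^2$ is a simply connected John domain,
$\rho$ is a density on $\Omega$, and $h$ is the map of Lemma
\ref{lem:disc}. We prolong the axis of each cone so that it ends at
$x_0=h(0)$. The result is again a cone, with the same exponents $k^\pm$.
Let $x\in\br$ be the vertex of a cone. Since the inclusion $\clr\to\cld$ is
continuous, all sufficiently large $M$ satisfy
\begin{equation}\label{eq:uniform}
\delta(\gamma_x(t))\ge t/M\text{ for all }t,\qquad
h^{-1}\bigl(B_\rho(x,2/M)\bigr)\subset B_e\bigl(h^{-1}(x),1/2\bigr).
\end{equation}
The following lemma takes the place of the Gehring--Hayman estimate.

\begin{lemma}\label{lem:cross}
Let $M\ge2$, and let $U\subset\br$ be a nonempty set of points that satisfy
\eqref{eq:uniform}. Suppose that $\diam_\rho U<r\le1/M$. Then there are
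$y_-,y_+\in\bd$ with the following property. For every neighbourhood $V$ of
$\{y_-,y_+\}$ in $\bd$, there are at most countably many points
$z_i\in\bigcup_{x\in U}\gamma_x$ such that
\begin{equation}\label{eq:cross}
\pi(U\setminus V)\subset\bigcup_iB_e\bigl(z_i,3M\delta(z_i)\bigr)
\quad\text{and}\quad
\sum_i\delta(z_i)\inf_{B_i}\rho\le Mr,
\end{equation}
where $B_i=B_e(z_i,\delta(z_i)/M)$.
\end{lemma}

\begin{proof}
Fix $x_*\in U$, and put $\zeta=h^{-1}(x_*)$ and $D=B_e(\zeta,1/2)$. By
\eqref{eq:uniform}, $U$ lies in the arc $h(S^1\cap\overline D)$. Order this
arc, and let $y_-=\inf U$ and $y_+=\sup U$. Given $V$, we may assume that
$U\setminus V\ne\emptyset$. Choose $y,y'\in U$ so close to $y_-$ and $y_+$
that all points of $U\setminus V$ lie strictly between $y$ and $y'$.

Since $d_\rho(y,y')<r$, there is a path $\sigma$ in $\clr$ from $y$ to $y'$
with $\ell_\rho(\sigma)<r$, which apart from its endpoints is a locally
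rectifiable curve in $\Omega$. To construct it, take sequences in $\Omega$
that converge rapidly to $y$ and $y'$, and join their terms by almost
shortest curves. The path $\sigma$ is also continuous in $\cld$. It lies in
$B_\rho(x_*,2r)$, and so $h^{-1}(\sigma)\subset D$.

We claim that $\sigma$ meets $\gamma_x$ for every $x\in U\setminus V$.
Follow $h^{-1}(\gamma_x)$ from $h^{-1}(x)$ to $0$, and then the radius from
$0$ to $-\zeta$. This is a path in the closed disc whose endpoints separate
$h^{-1}(y)$ from $h^{-1}(y')$ on $S^1$. It must therefore meet
$h^{-1}(\sigma)$. But $h^{-1}(\sigma)$ does not contain $h^{-1}(x)$, and
the added radius is disjoint from $D$. This proves the claim.

Choose $z_x\in\sigma\cap\gamma_x$. By \eqref{eq:uniform},
$|\pi(x)-z_x|\le M\delta(z_x)$. Apply the $5r$-covering theorem to the
balls $B_e(z_x,\delta(z_x)/M)$, and call the selected balls $B_i$ and their
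centres $z_i$. For each $x\in U\setminus V$, the ball at $z_x$ meets some
$B_i$ with $\delta(z_x)\le2\delta(z_i)$. Then
\[|\pi(x)-z_i|\le(2M+3/M)\delta(z_i)<3M\delta(z_i).\]
Finally, $\sigma$ passes through the centre of $B_i$ and leaves $B_i$, so
its part in $B_i$ has length at least $\delta(z_i)/M$. The balls $B_i$ are
disjoint, and hence
\[\sum_i\frac{\delta(z_i)}M\inf_{B_i}\rho\le\ell_\rho(\sigma)<r.\qedhere\]
\end{proof}

\begin{thm}\label{thm:plane}
Suppose that every point of $E\subset\br$ is the vertex of a cone, and
define $k^+$ by these cones. Then
\begin{equation}\label{eq:plane}
\max\{1,\dim_\rho E\}\ge\sup_{\beta>-1}
\frac{\dim_d\{x\in E:k^+(x)\le\beta\}}{1+\beta}.
\end{equation}
\end{thm}

\begin{proof}
Fix $p>1+\beta>0$ and $s>\max\{1,\dim_\rho E\}$, and let
$E'=\{x\in E:k^+(x)\le\beta\}$. For integers $M\ge2$, let $F_M$ be the set
of $x\in E'$ that satisfy \eqref{eq:uniform} and
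\[\rho\ge M^{-1}\delta^{p-1}\quad\text{on }\Gamma(\gamma_x,1/M).\]
By \eqref{eq:bounds}, these sets cover $E'$.

Let $U\subset F_M$ be nonempty with $\diam_\rho U<r\le1/M$, and apply Lemma
\ref{lem:cross}. On $B_i$ we have
$\delta(z_i)/2\le\delta\le3\delta(z_i)/2$. So \eqref{eq:cross} gives
$\sum_i\delta(z_i)^p\le Cr$. Since $s\ge1$,
\[\Ha^{ps}_\infty(\pi(U\setminus V))\le C\sum_i\delta(z_i)^{ps}
\le C\Bigl(\sum_i\delta(z_i)^p\Bigr)^s\le Cr^s,\]
where $C=C(M,p,s)$. We may take $V$ to be a union of two arbitrarily small
balls. Then, letting $r\downarrow\diam_\rho U$, we obtain
\[\Ha^{ps}_\infty(\pi(U))\le C(\diam_\rho U)^s.\]
Summation over covers of $F_M$ gives
$\Ha^{ps}_\infty(\pi(F_M))\le C\Ha^s_\rho(F_M)=0$. By \eqref{eq:same},
$\dim_dE'=\dim_e\pi(E')\le ps$. The theorem follows by letting $p$ and $s$
decrease.
\end{proof}

The number $1$ in \eqref{eq:plane} cannot be lowered; see Example
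\ref{ex:plane}. For the whole boundary it causes no loss, because of the
next lemma.

\begin{lemma}\label{lem:one}
If every $x\in\bd$ is the vertex of a weak cone with $k^-(x)>-1$, then
$\dim_\rho(\br)\ge1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:general}(1), $\bd$ is a countable union of sets $K_m$
that are compact for $d_\rho$. The inclusion $\clr\to\cld$ is continuous
and injective. So each $K_m$ is compact for $d$, and the two metrics give
it the same topology. Since $\bd$ is a topological circle, Baire's theorem
shows that some $K_m$ contains an arc. This arc is connected for $d_\rho$,
and so it has positive $\Ha^1_\rho$-measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Apply Theorem \ref{thm:plane} to $E=\br=\bd$. By Lemma \ref{lem:one}, the
left side of \eqref{eq:plane} equals $\dim_\rho(\br)$. This gives the
reverse of \eqref{eq:H}.
\end{proof}

We next show that the method does not depend on the existence of limits.
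Recall that a density on $\B^n$ satisfies the Harnack inequality if
\begin{equation}\label{eq:harnack}
c_0^{-1}\le\rho(y)/\rho(z)\le c_0\quad\text{whenever }
|y-z|<\delta(z)/2.
\end{equation}
For such densities we take the radii as axes. Then $k^\pm$ are the radial
upper and lower limits.

\begin{thm}\label{thm:nolimit}
Let $\rho$ be a density on $\B^2$ that satisfies \eqref{eq:harnack}, and
put $w(x,r)=r\rho((1-r)x)$ for $x\in S^1$ and $0<r\le1$. Suppose that
$k^-(x)>-1$ and
\begin{equation}\label{eq:regular}
\int_0^r\rho((1-t)x)\,dt\le C(x,\varepsilon)\,w(x,r)^{1-\varepsilon}
\end{equation}
for all $x\in S^1$, $0<r\le1$ and $0<\varepsilon<1$. Then
$\dim_\rho(\partial_\rho\B^2)$ is the infimum of those $s>0$ for which
$S^1$ has countable covers by discs $B_e(x_i,r_i)$, $x_i\in S^1$,
$r_i\le1$, with $\sum_iw(x_i,r_i)^s$ arbitrarily small.
\end{thm}

\begin{proof}
By Theorem \ref{thm:general}(1), $\partial_\rho\B^2=S^1$. Suppose that such
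covers exist for $s$. Fix $\varepsilon$, and let $F_M$ be the set where
$C(x,\varepsilon)\le M$. Let $x\in F_M\cap B_e(x_i,r_i)$, where
$w(x_i,r_i)\le1$. Join $x$ radially to $(1-r_i)x$, and then by a segment to
$(1-r_i)x_i$. By \eqref{eq:harnack} and \eqref{eq:regular}, this curve has
$\rho$-length at most $Cw(x_i,r_i)^{1-\varepsilon}$. Hence
$\dim_\rho F_M\le s/(1-\varepsilon)$ for all $M$, and so
$\dim_\rho S^1\le s$.

Conversely, let $s>\dim_\rho S^1$. Then $s>1$ by Lemma \ref{lem:one}. Take
$h$ to be the identity, and let $G_M$ be the set where \eqref{eq:uniform}
holds. Apply Lemma \ref{lem:cross} to a set $U\subset G_M$ with
$\diam_\rho U<r\le1/M$. The set $S^1\cap B_e(z_i,3M\delta(z_i))$ is covered
by at most $C(M)$ discs $B_e(x,\delta(z_i))$ centred in it. By
\eqref{eq:harnack}, each of these satisfies
$w(x,\delta(z_i))\le C\delta(z_i)\inf_{B_i}\rho$. Since $k^-(y_\pm)>-1$, we
can let $V$ be the part of $S^1$ in two discs centred at $y_\pm$ with
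$w\le r$. Thus $U$ has a cover with $\sum w\le Cr$, and hence with
$\sum w^s\le Cr^s$. As $\Ha^s_\rho(G_M)=0$, each $G_M$ has covers with
$\sum w^s$ arbitrarily small. The same is then true of
$S^1=\bigcup_MG_M$.
\end{proof}

Both radial assumptions hold, for example, if
$\rho((1-t)x)\le C(r/t)^\kappa\rho((1-r)x)$ for some $\kappa<1$ and all
$0<t<r\le1$. This allows $k^-(x)<k^+(x)$ at every point.

\section{Conformal densities}\label{sec:conf}

A density $\rho$ on $\B^n$ is \emph{conformal} if it satisfies
\eqref{eq:harnack} and the measure $d\mu_\rho=\rho^n\,dy$ satisfies
$\mu_\rho(B_\rho(z,r))\le c_1r^n$ for all $z\in\B^n$ and $r>0$. By
\cite[Theorem 7.2]{BKR}, there is then a set $A\subset S^{n-1}$ with
$\dim_dA=0$ and $\dim_\rho(\partial_\rho\B^n\setminus A)\le n$. Kl\'en and
Suomala \cite[Question 6.7]{KS} asked whether both Hausdorff dimensions in
this statement can be replaced by packing dimensions. We show that the
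second can be, but not both. The positive part uses volume counting in the
manner of \cite{BKR}.

\begin{thm}\label{thm:conf}
\begin{enumerate}
\item For every conformal density on $\B^n$, there is $A\subset S^{n-1}$
with $\dim_dA=0$ and $\Dim_\rho(\partial_\rho\B^n\setminus A)\le n$.
\item There is a conformal density on $\B^2$ with $\partial_\rho\B^2=S^1$
such that $\Dim_\rho(S^1\setminus A)=\infty$ whenever $\Dim_dA<1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $w(z)=\delta(z)\rho(z)$ and $B_z=B_e(z,\delta(z)/2)$. By
\eqref{eq:harnack}, $B_z\subset B_\rho(z,c_0w(z))$ and
$\mu_\rho(B_z)\ge cw(z)^n$. Let $X_M$ be the set of $x\in S^{n-1}$ whose
radius has $\rho$-length at most $M$. The Gehring--Hayman theorem
\cite[Theorem 3.1]{BKR} gives $\ell_\rho([0,z])\le Cd_\rho(0,z)$ for
$z\in\B^n$. By Fatou's lemma, it follows that
$\partial_\rho\B^n=\bigcup_{M\in\N}X_M$. If $z$ lies on a radius ending in
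$X_M$, then $w(z)\le2c_0M$, so $B_z\subset B_\rho(0,M+2c_0^2M)$. This ball
has finite measure. Hence
\begin{equation}\label{eq:volume}
\sum_iw(z_i)^n\le C_M
\end{equation}
whenever the $z_i$ lie on such radii and the balls $B_{z_i}$ are disjoint.

Let $A=\{x\in\partial_\rho\B^n:k^-(x)\le-1\}$, and let $\varepsilon>0$. The
radius to any $x\in A\cap X_M$ contains points $z$ with $\delta(z)$
arbitrarily small and $w(z)\ge\delta(z)^\varepsilon$. By the $5r$-covering
theorem, there are such points $z_i$ for which the $B_{z_i}$ are disjoint
and the balls $B_e(z_i,4\delta(z_i))$ form an arbitrarily fine cover of
$A\cap X_M$. By \eqref{eq:volume},
$\sum_i\delta(z_i)^{n\varepsilon}\le C_M$. Thus $\dim_dA=0$.

The rest of $\partial_\rho\B^n$ is covered by the sets
\[F_M=\{x\in X_M:w((1-t)x)\le Mt^{1/M}\text{ for all }0<t\le1\}.\]
For $x\in F_M$ and $0<r<\min\{w(0),1/2\}$, let $z_x$ be the point nearest
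to $x$ on its radius at which $w=r$. Then
\[d_\rho(x,z_x)\le\int_0^1\min\{r,Mt^{1/M}\}\,\frac{dt}t
\le Cr\log(1/r).\]
If points of $F_M$ are $C'r\log(1/r)$-separated for $d_\rho$, with $C'$
large, then their balls $B_{z_x}$ are disjoint. By \eqref{eq:volume}, there
are at most $C_Mr^{-n}$ of them. So $F_M$ has upper box dimension at most
$n$ for $d_\rho$.

(2) Let $N_m=2^{m^2}$, and define
\[R(\varphi)=1+\sum_{m\ge1}4^{-m}\sin^2(N_m\varphi),\qquad
G=\{te^{i\varphi}:0\le t<R(\varphi)\}.\]
Let $f\colon\B^2\to G$ be a Riemann map, and put $\rho=|f'|$. Then $f$ is
an isometry from $d_\rho$ to the internal metric of $G$. Since $R$ is
continuous, two points of $G$ near the same boundary point can be joined by
two short radial segments and a short circular arc. So the internal
completion of $G$ is $\overline G$ with its usual topology. By
Carath\'eodory's theorem, the $d_\rho$-completion of $\B^2$ is the closed
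disc with its usual topology. The density $\rho$ is conformal, by the Koebe
distortion theorem and because $\mu_\rho$ is the pull-back of area.

Call $R(\varphi)e^{i\varphi}$ a peak of order $m$ if
$\sin^2(N_m\varphi)=1$. For such $\varphi$ and large $m$,
\[R(\varphi)-R\Bigl(\varphi\pm\frac{\pi}{2N_m}\Bigr)
\ge4^{-m}-\sum_{l>m}4^{-l}-\frac\pi{2N_m}\sum_{l<m}4^{-l}N_l
\ge\frac{4^{-m}}2,\]
since the two subtracted terms are $4^{-m}/3$ and $O(m16^{-m})$. A curve in
$G$ from this peak to another peak of order $m$ must meet one of the two
closed rays with arguments $\varphi\pm\pi/(2N_m)$. So the peaks of order
$m$ are $4^{-m}/2$-separated in the internal metric. Each arc of
$\partial G$ contains at least $cN_m$ of them for large $m$, with $c>0$
depending on the arc. Hence every arc of $S^1$ has infinite upper box
dimension for $d_\rho$.

Suppose that $\Dim_dA<1$ and $\Dim_\rho(S^1\setminus A)<\infty$. Then $S^1$
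is a countable union of sets, each of which has upper box dimension less
than $1$ for $d$ or finite for $d_\rho$. Taking closures does not change
these dimensions. By Baire's theorem one of the closures contains an arc,
which is a contradiction.
\end{proof}

\section{Examples, remarks, and a question}\label{sec:ex}

One family of densities shows the limits of Theorem \ref{thm:main}(2). Fix
$-1<\beta<0$ and a nonempty compact set $K\subset[0,1]\times\{0\}^{n-1}$.
Let $\Omega$ be a John domain with $K\subset\partial\Omega$, and put
\begin{equation}\label{eq:example}
\rho(y)=1+\max\{y_n,0\}\dist(y,K)^{\beta-1}.
\end{equation}
Then $1\le\rho\le1+\delta^\beta$. By Lemma \ref{lem:domains}, $\rho$ is a
density, and $\clr=\cld$ as topological spaces. In all the examples below,
$d$ is the Euclidean metric and $\partial\Omega$ has dimension $n-1$. In
upward vertical cones at points of $K$ we have $k=\beta$. Near any other
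boundary point $\rho$ is bounded, so $k=0$ there and $d_\rho$ is locally
comparable to $d$. The right sides of \eqref{eq:H} and \eqref{eq:P} are
therefore
\begin{equation}\label{eq:predicted}
\max\Bigl\{n-1,\frac{\dim_eK}{1+\beta}\Bigr\}\quad\text{and}\quad
\max\Bigl\{n-1,\frac{\Dim_eK}{1+\beta}\Bigr\}.
\end{equation}
If $d_\rho=d$ on $K$, however, both dimensions of $\br$ equal $n-1$.

\begin{ex}\label{ex:plane}
Theorem \ref{thm:main}(2) has no packing analogue, and the number $1$ in
\eqref{eq:plane} is sharp.

Let $\Omega=(-2,2)\times(0,2)$. Here $\rho$ even satisfies the Harnack
inequality. Cover $K$ by the least possible number $N(\eta)$ of intervals
of length $\eta$, with centres $c_i$. Then
$\dist((\tau,\eta),K)\ge\frac13\min_i(\eta+|\tau-c_i|)$, and so
\[\int_{-2}^2\bigl(\rho(\tau,\eta)-1\bigr)\,d\tau
\le CN(\eta)\,\eta\int_\R(\eta+|\tau|)^{\beta-1}\,d\tau
\le CN(\eta)\eta^{1+\beta}.\]
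Suppose that the lower box dimension of $K$ is less than $1+\beta$. Then
the right side tends to zero along a sequence $\eta\downarrow0$, and
horizontal segments at these heights show that $d_\rho=d$ on $K$.

Let $K$ consist of the numbers in $[0,1]$ with a binary expansion that
vanishes outside a fixed set of positions of lower density $0$ and upper
density $1$. It has lower box dimension $0$ and packing dimension $1$. So
$\Dim_\rho(\br)=1$, while the right side of \eqref{eq:P} is $1/(1+\beta)$.

Next let $K$ be a self-similar Cantor set of dimension $0<s<1$. The
estimate above and Theorems \ref{thm:general} and \ref{thm:plane} give
\[\dim_\rho K=\begin{cases}
s&\text{if }s<1+\beta,\\
s/(1+\beta)&\text{if }s>1+\beta.
\end{cases}\]
Letting $s\uparrow1+\beta$, we see that the number $1$ in \eqref{eq:plane}
cannot be lowered.

The case $s>1+\beta$ is not covered by Theorems 4.2 and 5.1 of \cite{KS}.
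The unrestricted upper limit of $\log\rho/\log\delta$ is $0$ everywhere,
and the Gehring--Hayman estimate fails. Indeed, the endpoints of a gap of
$K$ of length $l$ are at $\rho$-distance $l$, whereas the vertical segments
of length $l$ above them have $\rho$-length at least $l^{1+\beta}$.
\end{ex}

\begin{ex}
Theorem \ref{thm:main}(2) fails for $n\ge3$, even for convex domains and
under the Harnack inequality.

Let $\Omega=(-2,2)^{n-1}\times(0,2)$ and $K=[0,1]\times\{0\}^{n-1}$. For
fixed $0<\varepsilon<1$, we have $\rho\to1$ uniformly on the segment
$K+\varepsilon e_2+\eta e_n$ as $\eta\downarrow0$. Thus $d_\rho=d$ on
$K+\varepsilon e_2$, and by continuity on $K$. So $\dim_\rho(\br)=n-1$,
while the quantities \eqref{eq:predicted} tend to infinity as
$\beta\downarrow-1$.
\end{ex}

\begin{ex}
Simple connectivity cannot be omitted from Theorem \ref{thm:main}(2).

Let $K$ be the middle-thirds Cantor set, and consider the John domain
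$\Omega=(-2,2)^2\setminus K$. Since $\rho=1$ in the lower half of the
square, $d_\rho=d$ on $K$. So $\dim_\rho(\br)=1$, and \eqref{eq:H} is
strict as soon as $1+\beta<\log2/\log3$.
\end{ex}

\begin{rem}
Question 6.5 of \cite{KS} asks whether the Hausdorff and packing dimensions
agree for the triadic density of \cite[Example 6.3]{KS}, which has
parameters $-1<\beta,\lambda<0$. They do, by the usual argument for
self-similar sets. Put $r_0=r_2=3^{-1-\lambda}$ and $r_1=3^{-1-\beta}$, and
define $s$ by $2r_0^s+r_1^s=1$. The estimates along vertical and horizontal
segments in that example show that the triadic interval with digits
$i_1,\dots,i_m$ has $\rho$-diameter at most $Cr_{i_1}\cdots r_{i_m}$. Stop
subdividing when this product first drops below $r$. The stopped products
are at least $r\min_ir_i$, and their $s$-th powers sum to $1$. So $[0,1]$
is covered by $Cr^{-s}$ sets of $\rho$-diameter at most $Cr$, and
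$\Dim_\rho[0,1]\le s$. On the other hand, it is shown in
\cite[Example 6.3]{KS} that
\[\dim_\rho[0,1]\ge
\frac{t\log t+(1-t)\log((1-t)/2)}{t\log r_1+(1-t)\log r_0}
\quad\text{for all }0<t<1.\]
At $t=r_1^s$ the right side equals $s$. Hence both dimensions equal $s$.
\end{rem}

The domain in the last example has uncountably many boundary components.
This leaves the following case open.

\begin{q}
Does Theorem \ref{thm:main}(2) hold for all planar John domains with
countably many boundary components?
\end{q}

\end{document}
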